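\documentclass{amsart}
\usepackage{amssymb}
\title{Polynomial-time tests between box complexes and chromatic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\coind}{\mathrm{coind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{abstract}
Simons, Tardif and Wehlau gave a polynomial-time test which certifies, for any
graph $H$, that $\chi(H)\geq 4$ or that $\coind(\B(H))+2\leq 3$. We extend this
to any number $k$ of colours. If $H$ has $n$ vertices, a semidefinite programme
certifies in polynomial time that $\chi(H)\geq k+1$ or that
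$\coind(\B(H))+2\leq 8k\ln(en/k)$. The logarithmic factor is best possible up
to a constant, unless $\mathrm{P}=\mathrm{NP}$. Linear algebra removes it in
time $n^{O(k)}$, and we show that this exponent is optimal under the
Exponential Time Hypothesis. We also show that no finite generalised signature
system gives an exact test for $k=4$.
\end{abstract}

\maketitle
{\small \noindent{\bf Keywords:}
Graph colourings, box complexes, vector colourings, hardness of approximation
\newline \noindent {\em AMS 2020 Subject Classification:} 05C15, 68Q17.}
\smallskip

\section{Introduction}

The {\em box complex} $\B(H)$ of a graph $H$ is a centrally symmetric
polyhedron built from the complete bipartite subgraphs of $H$. Its
{\em coindex} is the largest $m$ for which there is an odd continuous map from
the sphere $S^m$ to $\B(H)$, and its {\em index} is the smallest $m$ for which
there is one from $\B(H)$ to $S^m$. In the form given in \cite{mz}, the method
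with which Lov\'asz \cite{lovasz} settled Kneser's conjecture reads
\begin{equation}\label{top}
\coind(\B(H))+2\;\leq\;\ind(\B(H))+2\;\leq\;\chi(H).
\end{equation}
One can hope to match these bounds by an efficient algorithm without computing
them. Simons, Tardif and Wehlau showed that $\coind(\B(H))+2$ is the largest
chromatic number of a generalised Mycielski graph with a homomorphism to $H$,
and deduced the following (see also \cite{stw2}).

\begin{theorem}[\cite{stw}]\label{old}
To every graph $H$ one can associate a linear system, decidable in polynomial
time, whose solvability implies $\chi(H)\geq 4$ and whose unsolvability implies
$\coind(\B(H))+2\leq 3$.
\end{theorem}

Let $K=K(k,n)\geq k$. A {\em $K$-test} is an algorithm which receives a graph
$H$ with $n$ vertices and an integer $k$ with $2\leq k\leq n$, and outputs a
true statement among
$$\chi(H)\geq k+1,\qquad\qquad \coind(\B(H))+2\leq K.$$
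The test is {\em exact} if $K=k$. Theorem~\ref{old} is an exact test for $k=3$.

Two tests for general $k$ can be extracted from the literature. The
Stiefel--Whitney height lies between the coindex and the index and is
computable by linear algebra (see \cite[pp.~104--106]{matousek} and \cite{dm}).
This gives an exact test, but the exponent of its running time grows with $k$.
Recently Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite{fhmnv}
proved that $\ind(\B(H))=O(\omega(H)\log^2 n)$, where $\omega$ is the clique
number. The vector chromatic number \cite{kms} lies between $\omega$ and
$\chi$, so this gives a polynomial-time test with $K=O(k\log^2 n)$. They also
deduced that the coindex is hard to approximate. That result does not limit the
power of tests, since a graph with small coindex may have a large chromatic
number.

We find the correct order of $K$ for polynomial-time tests, and the correct
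order of the exponent for exact tests.

\begin{theorem}\label{main}
\mbox{}
\begin{itemize}
\item[(a)] There is a test with $K=8k\ln(en/k)$ whose running time is bounded
by a polynomial in $n$, independent of $k$. Its second outcome even certifies
that $\ind(\B(H))+2\leq K$.
\item[(b)] For every rational $\alpha\in(0,1)$ there is $c>0$ such that, unless
$\mathrm{P}=\mathrm{NP}$, there is no polynomial-time test with
$K=k(1+c\ln n)$, even for inputs with $k=\lfloor n^{\alpha}\rfloor$.
\item[(c)] There is an exact test which solves one linear system and runs in
time $n^{O(k)}$. Unless the Exponential Time Hypothesis fails, no exact test
runs in time $f(k)n^{o(k)}$ with $f$ computable.
\end{itemize}
\end{theorem}

The first sentence of (c) is essentially the known result mentioned above, and
we prove it only for completeness. Most of the work goes into (b). It rests on
a result of independent interest: it is NP-hard to approximate the transversal
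number of a hypergraph within a logarithmic factor even when the edges have
logarithmic size. In the last section we answer the closing question of
\cite{stw} in the negative for finite sets of valued digraphs.

\section{Box complexes and vector colourings}\label{vec}

Graphs are finite and loopless, and we may assume that they have an edge. We
write $[d]=\{1,\dots,d\}$. We realise $\B(H)$ as the set of $z\in\R^{V(H)}$
with $\|z\|_1=1$ such that the sets $\{v:z_v>0\}$ and $\{v:z_v<0\}$ are
completely joined in $H$, and each of them has a common neighbour. This is a
subcomplex of the boundary of the cross-polytope, with the involution
$z\mapsto -z$.

Let $\B'(H)$ be the set of points of $\B(H)$ whose coordinates sum to $0$.
These are the points $(a-b)/2$, where $a$ and $b$ are probability vectors with
completely joined supports. Thus $\B'(H)$ is the complex
$\mathrm{Hom}(K_2,H)$. It is $\Z_2$-homotopy equivalent to $\B(H)$ (see
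\cite{ziv} or \cite[Section 3]{dm}), so the two have the same index.

We use a theorem of Gordon \cite{gordon}. Let $\Gamma$ be a nonempty closed set
of unit vectors in $\R^N$, and put
$w(\Gamma)=\E\max_{x\in\Gamma}\langle g,x\rangle$, where $g$ is a standard
Gaussian vector. If $M$ is an $m\times N$ matrix with independent standard
Gaussian entries, then
\begin{equation}\label{gordon}
\E\min_{x\in\Gamma}\|Mx\|_2\;\geq\;\frac{m}{\sqrt{m+1}}-w(\Gamma).
\end{equation}
The analytic part of the next proof is a form of the Carl--Pajor bound on
Gelfand numbers \cite{cp}, which we derive with explicit constants.

\begin{proposition}\label{index}
Let $H$ have $n$ vertices and let $2\leq k\leq n$. If there are unit vectors
$y_v$, $v\in V(H)$, with $\langle y_u,y_v\rangle\leq -1/k$ for every edge $uv$,
then
$$\ind(\B(H))+2\leq 8k\ln(en/k).$$
\end{proposition}

\begin{proof}
We may suppose that $y_v\in\R^n$. Put $Yz=\sum_v z_vy_v$ and
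$\hat Yz=(Yz,z)\in\R^{2n}$. For $z=(a-b)/2\in\B'(H)$ we have
$$\|Yz\|_2^2=\tfrac14\|Ya+Yb\|_2^2-\langle Ya,Yb\rangle\geq 1/k.$$
Hence every point of $\Gamma=\{\hat Yz/\|\hat Yz\|_2: z\in\B'(H)\}$ has the
form $\hat Yx$ with $\|x\|_1\leq\sqrt k$ and $\|x\|_2\leq 1$.

Let $g$ be standard Gaussian in $\R^{2n}$, and put $\xi=\hat Y^{T}g$. Each
$\xi_v$ is a centred Gaussian of variance $2$. For $x$ as above and
$\theta\geq0$,
$$\langle g,\hat Yx\rangle=\langle\xi,x\rangle\leq
\theta\sqrt k+\Big(\sum_v(|\xi_v|-\theta)_+^2\Big)^{1/2}.$$
The density $h$ of $\xi_v$ satisfies $h(s+\theta)\leq e^{-\theta^2/4}h(s)$ for
$s\geq0$, so $\E(|\xi_v|-\theta)_+^2\leq 2e^{-\theta^2/4}$. With
$\theta=2\sqrt{\ln(n/k)}$, the inequalities of Jensen and Cauchy--Schwarz give
$$w(\Gamma)\leq 2\sqrt{k\ln(n/k)}+\sqrt{2k}\leq\sqrt{6k\ln(en/k)}.$$

Put $m=\lceil 6k\ln(en/k)\rceil+1$. As $m/\sqrt{m+1}>\sqrt{m-1}$, inequality
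(\ref{gordon}) provides an $m\times 2n$ matrix $M$ with no zero on $\Gamma$.
Then $z\mapsto M\hat Yz/\|M\hat Yz\|_2$ is an odd map from $\B'(H)$ to
$S^{m-1}$. Therefore
$\ind(\B(H))+2\leq 6k\ln(en/k)+3\leq 8k\ln(en/k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $\lambda$ be the minimum, over all families of unit vectors $(y_v)$, of
$\max_{uv\in E(H)}\langle y_u,y_v\rangle$. If $\chi(H)\leq k$, the vertices of a
regular simplex show that $\lambda\leq-1/(k-1)$. Semidefinite programming finds
$\lambda$ within $1/(2k^2)$ in polynomial time \cite{kms}. Since
$1/(k-1)-1/k>1/k^2$, this certifies $\lambda>-1/(k-1)$ or $\lambda\leq-1/k$. In
the first case $\chi(H)\geq k+1$. In the second, Proposition~\ref{index}
applies.
\end{proof}

\section{Sign graphs}\label{sign}

Let $\F$ be a nonempty family of nonempty subsets, called {\em edges}, of a
finite set $U$. Its {\em transversal number} $\tau(\F)$ is the least size of a
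set meeting every edge. The {\em sign graph} $S(\F)$ has as vertices the
vectors $y\in\{-1,0,1\}^U$ whose support is an edge of $\F$. Two of them $y,y'$
are adjacent when $y_iy'_i\leq0$ for all $i\in U$. Signed sets are also the
vertices of the signed Kneser graphs of \cite{kuffner}. The general position
argument below is in the manner of B\'ar\'any \cite{barany}.

\begin{lemma}\label{sg}
We have $\tau(\F)+1\leq\coind(\B(S(\F)))+2\leq\chi(S(\F))\leq 2\tau(\F)$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(\F)$. Fix a transversal of size $\tau$, and colour $y$ by a
pair $(i,y_i)$, where $i$ lies in the transversal and in the support of $y$.
This is a proper colouring with $2\tau$ colours.

For the first inequality, regard $U$ as a set of real numbers, and $S^{\tau-1}$
as the unit sphere in the space of real polynomials of degree less than $\tau$.
For a vertex $y$ and $x\in S^{\tau-1}$, put
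$$\tilde a_y(x)=\prod_{i:\,y_i\neq0}\max\{0,\,y_i\,x(i)\}.$$
The polynomial $x$ has fewer than $\tau$ roots, so some edge contains none of
them. Thus $\tilde a(x)\neq0$, and we can normalise it to a probability vector
$a(x)$ depending continuously on $x$. If $a_y(x)>0$ and $a_{y'}(-x)>0$, then
$y$ and $y'$ have opposite signs wherever both are nonzero, so they are
adjacent. Hence $x\mapsto(a(x)-a(-x))/2$ is an odd map from $S^{\tau-1}$ to
$\B(S(\F))$.
\end{proof}

For example, let $\F$ consist of $j$ disjoint copies of the family of
$r$-subsets of a $2r$-set, and put $k=4j$. Then $\tau(\F)=j(r+1)$, and $S(\F)$
has $n$ vertices with $k\leq n\leq j8^r$. A vertex can be read as an $r$-subset
of the $kr$-element set $U\times\{\pm1\}$, and adjacent vertices are disjoint.
The centred and normalised indicator vectors of disjoint sets have inner
product $-1/(k-1)$, so Proposition~\ref{index} applies. On the other hand
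Lemma~\ref{sg} gives
$$\coind(\B(S(\F)))+2>jr\geq\tfrac19\,k\ln(en/k).$$
So Proposition~\ref{index} is sharp up to a constant factor.

To show that no other polynomial-time test does better, we apply Lemma~\ref{sg}
to hypergraphs whose transversal number is hard to approximate. An edge of size
$d$ contributes $2^d$ vertices to $S(\F)$, so we need edges of logarithmic size
together with a logarithmic gap. The following theorem is proved in the next
section.

\begin{theorem}\label{hyper}
There are a constant $\gamma>0$ and a polynomial-time algorithm with the
following property. Given a 3-CNF formula $\Phi$ of sufficiently large size
$N$, it outputs a hypergraph $\F$ with edges of size $O(\log N)$ and a positive
integer $s\leq N^{O(1)}$, such that $\tau(\F)\leq s$ if $\Phi$ is satisfiable,
and $\tau(\F)\geq\gamma s\ln N$ otherwise.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
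Given $\Phi$, construct $\F$ and $s$. The number $n_0$ of vertices of $S(\F)$
is polynomial in $N$. Put $j=n_0^{\lceil\alpha/(1-\alpha)\rceil}$ and $k=2js$,
and let $\F'$ consist of $j$ disjoint copies of $\F$. The graph $S(\F')$ has
$jn_0\leq k^{1/\alpha}$ vertices. Add isolated vertices to obtain a graph $H$
with $n=\lceil k^{1/\alpha}\rceil$ vertices. Then $k=\lfloor n^\alpha\rfloor$,
and $H$ is built in time polynomial in $N$.

If $\Phi$ is satisfiable, then $\chi(H)\leq k$ by Lemma~\ref{sg}. Otherwise the
same lemma gives
$$\coind(\B(H))+2>\tfrac{\gamma}{2}\,k\ln N\geq k(1+c\ln n)$$
for a suitable $c=c(\alpha)>0$ and all large $N$. So the outcome of a test with
$K=k(1+c\ln n)$ decides whether $\Phi$ is satisfiable.
\end{proof}

\section{Hypergraphs with small edges}\label{small}

With no restriction on the edges, a logarithmic gap is NP-hard by Raz and Safra
\cite{rs}. A gap proportional to the edge size was obtained by Dinur,
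Guruswami, Khot and Regev \cite{dgkr} for edges of constant size (see \cite{km}
for the sharp constant) and, under a stronger hypothesis, for sizes up to a
small power of $\log N$.

We first construct hypergraphs with edges of size $O(d)$ and gap $\Omega(d)$,
where $d$ is a small power of $\log N$. We use the biased long code, as in
\cite{dgkr}, and the complementary sets of the set cover reduction in
\cite{bglr}. The new feature is that in the unsatisfiable case a small set
misses a proportion $2^{-O(d)}$ of the edges. This allows us to take a power of
the hypergraph, with gap $\Omega(\log N)$, while keeping only polynomially many
edges.

We quote two results. The first is the low-error PCP theorem
\cite{rs,as,dfkrs}, in a small part of the range in which it is known (see
\cite[Section 1]{dhk} for the formulation).

\begin{theorem}[\cite{rs,as,dfkrs}]\label{pcp}
There are positive integers $r,a$ with the following property. Given a 3-CNF
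formula $\Phi$ of size $N$ and an integer $2\leq\ell\leq\log_2N$, one can
construct in polynomial time a list of constraints, each on $r$ variables, over
an alphabet $\Sigma$ of size at most $\ell^a$. If $\Phi$ is satisfiable, some
assignment satisfies all the constraints. Otherwise no assignment satisfies
more than a proportion $1/\ell$ of them.
\end{theorem}

By using dummy variables, we may assume that the $r$ variables of a constraint
are distinct.

\begin{theorem}[\cite{llsz}]\label{rect}
Given $m,q$ and $\epsilon\in(0,1)$, one can construct in time polynomial in
$mq/\epsilon$ a subset of $[m]^q$ which meets every product
$A_1\times\dots\times A_q\subseteq[m]^q$ of size at least $\epsilon m^q$.
\end{theorem}

We say that a sequence {\em avoids} a set if none of its terms lies in the set.
The next lemma is the main step.

\begin{lemma}\label{cover}
There is a positive integer $C$ with the following property. Let $d\geq2$, let
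$Q$ be a nonempty finite set, and put $W=[d]^Q$. For every $X\subseteq Q$ there
is a random sequence $F_X\in W^{Cd}$, whose distribution is computable in time
$2^{O(d|Q|\log d)}$, such that:
\begin{itemize}
\item[(i)] for every $\sigma\in X$, there is always a term $w$ of $F_X$ with
$w(\sigma)=1$;
\item[(ii)] for every $Z\subseteq W$ with $|Z|\leq|W|/4$ there is
$T\subseteq Q$ with $|T|\leq64d$ such that, for every
$X\subseteq Q\setminus T$, the sequence $F_X$ avoids $Z$ with probability at
least $16^{-Cd}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $p=1/d$, $C_1=8000$, $C=8C_1+1$ and $L=\lceil\log_2(4C_1d)\rceil$. Take $d$
disjoint complete binary trees of depth $L$. A {\em cut} is a set of nodes
containing exactly one node of every path from a root to a leaf. If a cut has
at most $Cd$ nodes, then fewer than $2Cd$ nodes lie on or above it, and a
depth-first traversal describes the cut with one bit for each of these. So
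there are at most $4^{Cd}$ such cuts.

We define $F_X$ in three steps. First place the elements of $X$ at independent,
uniformly random leaves. Call this placement $\pi$, and let $P_J$ be the set of
elements placed at or below the node $J$. If $J$ has depth $i$, each element of
$X$ lies in $P_J$ with probability $s=2^{-i}p$.

Next, given $\pi$, choose a word $w_J\in W$ for each node $J$, all letters of
all words being independent. The letter $w_J(\sigma)$ equals $1$ with
probability
$$1\ \mbox{ if }\sigma\in P_J,\qquad
\frac{p-s}{1-s}\ \mbox{ if }\sigma\in X\setminus P_J,\qquad
p\ \mbox{ if }\sigma\notin X,$$
and is otherwise uniform in $\{2,\dots,d\}$.

Finally choose, independently and uniformly, a cut with at most $Cd$ nodes. Let
$F_X$ list the words of its nodes, the last one being repeated to reach length
$Cd$. Property (i) holds because every leaf is at or below a node of the cut.
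The distribution is computed by enumerating the placements, the cuts and the
words on the cut.

Now fix $Z$. The {\em pattern} of a word is the indicator vector
$b\in\{0,1\}^Q$ of the positions where it equals $1$. Let $f(b)$ be the
proportion of words in $Z$ among the words with pattern $b$. Expand $f$ in the
orthonormal basis of the $p$-biased measure:
$$f(b)=\sum_{I\subseteq Q}\hat f(I)\prod_{\sigma\in I}
\frac{b_\sigma-p}{\sqrt{p(1-p)}}.$$
We have $\hat f(\emptyset)=|Z|/|W|\leq1/4$. Since $0\leq f\leq1$, we also have
$\sum_I\hat f(I)^2\leq1/4$. Therefore
$$T=\{\sigma\in Q:|\hat f(\{\sigma\})|>\sqrt p/16\}$$
has at most $64d$ elements. Let $X\subseteq Q\setminus T$. Call a node $J$
{\em bad} for $\pi$ if $\Pr(w_J\in Z\mid\pi)>1/2$, and {\em good} otherwise.

\smallskip\noindent{\em Claim.} A node of depth $i$ is bad with probability at
most $C_14^{-i}$.

\smallskip
Put $\rho=2^{-i}$. By the conditional independence of the letters,
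$$\Pr(w_J\in Z\mid\pi)=\sum_{I\subseteq X}\hat f(I)\prod_{\sigma\in I}\psi_\sigma,
\qquad
\psi_\sigma=\sqrt{\frac{1-p}{p}}\cdot\frac{\mathbf 1_{\sigma\in P_J}-s}{1-s}.$$
The $\psi_\sigma$ are independent and centred. As $s\leq p\leq1/2$, they
satisfy $|\psi_\sigma|\leq p^{-1/2}$ and
$\E\psi_\sigma^2=s(1-p)/(p(1-s))\leq\rho$. Write the sum as
$\hat f(\emptyset)+\Lambda_1+\Lambda_2$, where $\Lambda_1$ collects the terms
with $|I|=1$ and $\Lambda_2$ those with $|I|\geq2$. If $J$ is bad, then
$\Lambda_1>1/8$ or $\Lambda_2>1/8$.

By orthogonality $\E\Lambda_2^2\leq\rho^2/4$, so
$\Pr(\Lambda_2>1/8)\leq16\rho^2$. The terms of $\Lambda_1$ are independent and
centred, with total variance at most $v=\rho/4$. Since $X$ misses $T$, they are
bounded in absolute value by $\eta=1/16$. Bennett's inequality gives
$\Pr(\Lambda_1\geq x)\leq(ev/(\eta x))^{x/\eta}$, which equals $(32e\rho)^2$
for $x=1/8$. As $(32e)^2+16<C_1$, the claim follows.

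\smallskip
There are $2^id$ nodes of depth $i$. So the expected number of bad nodes is at
most $2C_1d$, and the expected number of bad leaves is at most
$C_1d2^{-L}\leq1/4$. With probability at least $1/2$, there are at most $8C_1d$
bad nodes and no bad leaf. In that case start from the $d$ roots, and
repeatedly replace a bad node by its two children. This produces a cut of at
most $d+8C_1d=Cd$ good nodes, determined by $\pi$. Given $\pi$, this cut is
selected with probability at least $4^{-Cd}$, and its words avoid $Z$ with
probability at least $2^{-Cd}$. Since $\frac12\,8^{-Cd}\geq16^{-Cd}$, this
proves (ii).
\end{proof}

For the rest of the section, $\Phi$ is a formula of sufficiently large size
$N$, and
$$t=ar(r+1)+2,\quad \delta=\frac1{16(r+1)},\quad
d=\lfloor(\log_2N)^{1/t}\rfloor,\quad u=(r+1)Cd.$$
Note that $t$ and $\delta$ are absolute constants.

\begin{lemma}\label{base}
One can construct in polynomial time a set $V$ and a nonempty list $E$ of
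elements of $V^u$ with the following properties. If $\Phi$ is satisfiable, some
subset of $V$ of size $|V|/d$ is avoided by no member of $E$. Otherwise every
subset of size at most $\delta|V|$ is avoided by at least $32^{-u}|E|$ members
of $E$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{pcp} with $\ell=d^{r+1}$, and let $m$ be the number of
constraints. Let $Q$ be the disjoint union of $\Sigma$ and $\Sigma^r$, and put
$W=[d]^Q$. Then $|Q|\leq2d^{t-2}$, so $d|Q|\log d=O(\log N)$. A {\em site} is
either a constraint or an occurrence of a variable in a constraint. There are
$(r+1)m$ sites. Let $V$ be the set of pairs $(o,w)$, where $o$ is a site and
$w\in W$.

We define a random element of $V^u$. Choose a constraint $o_0$ uniformly. Let
$x_1,\dots,x_r$ be its variables and $R\subseteq\Sigma^r$ its set of satisfying
tuples. Independently for $j\in[r]$, choose uniformly an occurrence $o_j$ of
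$x_j$ in the whole list of constraints, and a subset $X_j$ of $\Sigma$. Put
$$X_0=\{(\sigma_1,\dots,\sigma_r)\in R:\sigma_j\notin X_j\mbox{ for all }j\}.$$
Then sample $F_{X_0},\dots,F_{X_r}$ independently, and list the pairs $(o_j,w)$
with $0\leq j\leq r$ and $w$ a term of $F_{X_j}$.

The number $M$ of possible outcomes is at most $((r+1)m)^{r+1}|W|^u$, which is
polynomial in $N$, and their probabilities are computable in polynomial time.
Let $E$ contain $\lceil Mq\rceil$ copies of each outcome of probability $q>0$.
Then $|E|\leq2M$, so an event of probability $q$ holds for a proportion at
least $q/2$ of $E$.

Suppose that an assignment satisfies all the constraints. It gives each site
$o$ a label $\sigma(o)\in Q$, namely the tuple or the value assigned to it. The
set $\{(o,w):w(\sigma(o))=1\}$ has size $|V|/d$. By the definition of $X_0$, we
always have $\sigma(o_j)\in X_j$ for some $j\in\{0,\dots,r\}$. By
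Lemma~\ref{cover}(i), no member of $E$ avoids this set.

Suppose now that $\Phi$ is unsatisfiable, and let $Z\subseteq V$ satisfy
$|Z|\leq\delta|V|$. Put $Z_o=\{w:(o,w)\in Z\}$, and call $o$ {\em heavy} if
$|Z_o|>|W|/4$. Let $T_o$ be empty if $o$ is heavy. Otherwise let $T_o$ be the
set associated with $Z_o$ by Lemma~\ref{cover}(ii).

\smallskip\noindent{\em Claim 1.} The probability that one of $o_0,\dots,o_r$
is heavy is at most $1/4$.

\smallskip
There are at most $4\delta(r+1)m=m/4$ heavy sites, and each site is chosen with
probability $1/m$. For an occurrence of a variable that occurs $h$ times, this
probability is $(h/m)\cdot(1/h)$.

\smallskip\noindent{\em Claim 2.} The probability $q$ that $R$ meets
$T_{o_1}\times\dots\times T_{o_r}$ is at most $1/4$.

\smallskip
Independently for each variable, choose a uniformly random occurrence $o$, and
then a uniformly random value in $T_o\cap\Sigma$ (any value if this set is
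empty). The expected proportion of satisfied constraints is at least
$q(64d)^{-r}$, and it is at most $d^{-r-1}$. So $q\leq64^r/d\leq1/4$ for large
$N$.

\smallskip
With probability at least $1/2$, neither event occurs. Fix such a choice of
$o_0,\dots,o_r$. For every tuple $(\sigma_1,\dots,\sigma_r)\in T_{o_0}\cap R$,
select $j\in[r]$ with $\sigma_j\notin T_{o_j}$, and require that
$\sigma_j\in X_j$. Require also that $X_j$ misses $T_{o_j}$ for every
$j\in[r]$. These requirements are consistent and prescribe at most $64(r+1)d$
independent fair bits. When they hold, $X_j$ misses $T_{o_j}$ for $j=0$ as
well. By Lemma~\ref{cover}(ii), the proportion of $E$ that avoids $Z$ is at
least
$$\tfrac12\cdot\tfrac12\cdot2^{-64(r+1)d}\cdot16^{-u}\geq32^{-u}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}]
We keep a small part of the $t$-fold composition of $(V,E)$ with itself. For
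$0\leq i<t$, use Theorem~\ref{rect} to construct a set
$\mathcal E_i\subseteq E^{u^i}$ which meets every product of $u^i$ sublists of
$E$, each of size at least $32^{-u}|E|$. Such a product has density at least
$32^{-u^t}$, and $u^t=O(\log N)$. So the construction takes polynomial time.

Each $(h_0,\dots,h_{t-1})\in\mathcal E_0\times\dots\times\mathcal E_{t-1}$
determines lists $L_0,\dots,L_t$, where $L_i$ consists of $u^i$ strings of
length $i$ over $V$. The list $L_0$ holds the empty string. To obtain
$L_{i+1}$, replace the $j$-th string $x$ of $L_i$ by the $u$ strings $xv$,
where $v$ runs through the $j$-th term of $h_i$. Let $\F$ be the hypergraph on
$V^t$ whose edges are the underlying sets of the lists $L_t$ obtained in this
way. It has polynomially many edges, each of size at most $u^t=O(\log N)$. Put
$s=(|V|/d)^t$, which is an integer.

If $\Phi$ is satisfiable, let $S$ be the set of size $|V|/d$ given by
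Lemma~\ref{base}. By induction every list $L_i$ contains a string of $S^i$.
Hence $S^t$ is a transversal, and $\tau(\F)\leq s$.

Suppose that $\Phi$ is unsatisfiable, and let $Z\subseteq V^t$ satisfy
$|Z|<(\delta|V|)^t$. Call a string of length $i$ {\em light} if it is a prefix
of fewer than $(\delta|V|)^{t-i}$ elements of $Z$. The empty string is light.
If $x$ is light and has length less than $t$, there are fewer than $\delta|V|$
letters $v$ for which $xv$ is not light. By Lemma~\ref{base}, at least
$32^{-u}|E|$ members of $E$ avoid these letters. Hence if all strings of $L_i$
are light, we can choose $h_i\in\mathcal E_i$ so that all strings of $L_{i+1}$
are light. A light string of length $t$ is not in $Z$, so some edge of $\F$
misses $Z$. Therefore
$$\tau(\F)\geq(\delta|V|)^t=(\delta d)^ts\geq(\delta/2)^t\,s\ln N.\qedhere$$
\end{proof}

\section{Exact tests}\label{exact}

Let $\nu$ be the involution induced by $z\mapsto-z$ on the integral simplicial
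chains of $\B(H)$. The {\em $k$-th chain system} of $H$ has as unknowns the
coefficients of chains $c_0,\dots,c_{k-1}$, where $c_i$ has dimension $i$. It
requires that the coefficients of $c_0$ sum to $1$, and that
\begin{equation}\label{chain}
\partial c_i=c_{i-1}+(-1)^i\nu c_{i-1}\qquad(1\leq i\leq k-1).
\end{equation}
There are at most $(2n+1)^k$ unknowns, so solvability in integers is decided in
time $n^{O(k)}$ \cite{kb}. The first half of Theorem~\ref{main}(c) then follows
from the standard homological proof of the Borsuk--Ulam theorem (see
\cite{walker}).

\begin{proposition}\label{lin}
If the $k$-th chain system of $H$ has an integer solution, then
$\chi(H)\geq k+1$. If it has none, then $\coind(\B(H))+2\leq k$.
\end{proposition}

\begin{proof}
Decompose each sphere into two hemispherical cells $e_i,\nu e_i$ in every
dimension, oriented so that the $e_i$ satisfy (\ref{chain}). By equivariant
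cellular approximation, an odd map between a sphere and $\B(H)$ gives a chain
map which commutes with $\nu$ and preserves the sum of the coefficients of a
$0$-chain. If $\coind(\B(H))\geq k-1$, the images of $e_0,\dots,e_{k-1}$
therefore solve the system.

If $\chi(H)\leq k$, then (\ref{top}) gives an odd map from $\B(H)$ to
$S^{k-2}$. Suppose that there is a solution, and let $s_i$ be the sum of the
two coefficients of the image of $c_i$. Then $s_0=1$, and (\ref{chain}) gives
$s_i\equiv s_{i-1}\pmod2$. But $s_{k-1}=0$, since $S^{k-2}$ has no cell of
dimension $k-1$. This is a contradiction.
\end{proof}

For the second half, we encode the search for a clique in a subdivided simplex.

\begin{lemma}\label{clique}
Given a graph $G$ with vertex set $[N]$ and an integer $r\geq2$, one can
construct in time polynomial in $rN$ a graph $H$ with $O(r^2N^2)$ vertices such
that $\chi(H)\leq2r$ if $\omega(G)\geq r$, and $\coind(\B(H))+2\geq2r+1$
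otherwise.
\end{lemma}

\begin{proof}
Take vertices $(i,a)$ for $i\in[r]$ and $0\leq a\leq N$. Join two of them when
their first coordinates differ, and join $(i,0)$ to $(i,N)$. For all $i<j$ and
all $a,b\in[N]$ that are equal or nonadjacent in $G$, add a vertex
$v_{i,a,j,b}$. Join it to $(i,a-1)$, $(i,a)$, $(j,b-1)$, $(j,b)$, and to every
$(l,c)$ with $l\notin\{i,j\}$. This defines $H$.

Suppose that $p_1,\dots,p_r$ form a clique of $G$. Give $(i,a)$ the colour
$i^-$ if $a<p_i$, and $i^+$ otherwise. For a vertex $v_{i,a,j,b}$ we have
$(a,b)\neq(p_i,p_j)$, say $a\neq p_i$. Then $(i,a-1)$ and $(i,a)$ have the same
colour, and the other of $i^-,i^+$ is available for $v_{i,a,j,b}$. So
$\chi(H)\leq2r$.

Suppose that $\omega(G)<r$. The vertices $(i,0)$ and $(i,N)$ span a complete
graph $P$ of order $2r$. Let $\Delta$ be the simplex of probability vectors on
$V(P)$. We define a continuous map $\varphi:\Delta\to\R^{V(H)}$. Let
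$x\in\Delta$ have masses $\mu,\mu'$ at $(i,0),(i,N)$. If $\mu+\mu'>0$, then
$\varphi(x)$ spreads the mass $\mu+\mu'$ over two consecutive vertices
$(i,p_i-1),(i,p_i)$ so that the mean second coordinate is $N\mu'/(\mu+\mu')$.
If $\mu+\mu'=0$, let $p_i\in[N]$ be arbitrary. Some $p_i,p_j$ with $i<j$ are
equal or nonadjacent, and then $v_{i,p_i,j,p_j}$ is a common neighbour of the
support of $\varphi(x)$. Hence $\varphi(\Delta)\subseteq\B(H)$.

The set $\B'(P)$ is the $\ell_1$ unit sphere of a hyperplane of $\R^{2r}$, so
we identify it with $S^{2r-2}$. Write a point of it as $z=(x-y)/2$, where
$x,y\in\Delta$ have disjoint supports. The segment from $z$ to $x$ lies in
$\B(H)$. So does the segment from $x$ to $\varphi(x)$, because any vertex in
the support of $y$ is a common neighbour of the supports of $x$ and
$\varphi(x)$. Thus the inclusion of $S^{2r-2}$ in $\B(H)$ is homotopic to a map
which factors through $\Delta$, and it is null-homotopic. It extends to one
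hemisphere of $S^{2r-1}$, and then by oddness to the whole sphere. Hence
$\coind(\B(H))\geq2r-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Proposition~\ref{lin} gives the test. By Lemma~\ref{clique}, an exact test with
$k=2r$ decides whether $\omega(G)\geq r$. Under the Exponential Time
Hypothesis, this cannot be decided in time $f(r)N^{o(r)}$ for any computable
$f$ \cite{chkx}.
\end{proof}

\section{Signature systems and five colours}

We recall the systems introduced in \cite{stw}. Let $A(H)$ be the set of arcs
of $H$, two for each edge, and let $X\mapsto X^T$ be the involution of
$\Z^{A(H)}$ which reverses the arcs. A homomorphism $f$ induces a linear map
$f_*$ on integer combinations of arcs. A {\em valued digraph} is a pair
$(D,\phi)$ with $\phi\in\Z^{A(D)}$. For a set $\mathcal D$ of valued digraphs,
let $R(H)$ be the subgroup of $\Z^{A(H)}$ generated by the elements $f_*\phi$,
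where $(D,\phi)\in\mathcal D$ and $f:D\to H$ is a homomorphism. The
{\em $\mathcal D$-signature system} asks for a circulation $X\in\Z^{A(H)}$ with
odd coefficient sum such that $X-X^T\in R(H)$.

Theorem~\ref{old} comes from a single valued $4$-cycle. The last problem of
\cite{stw} asks for a set $\mathcal D$ that gives an exact test for $k=4$ in
the same way. An infinite set does so trivially. Following a remark in
\cite{stw}, take all $5$-chromatic generalised Mycielski graphs, each valued by
$X-X^T$ for a directed odd cycle $X$. The system is then solvable exactly when
one of these graphs maps to $H$. We show that no finite set works.

\begin{proposition}\label{sig}
Suppose that the digraphs in $\mathcal D$ have at most $s$ vertices, and that
$G$ has no odd cycle of length at most $s$. If the $\mathcal D$-signature
system is solvable on $G$, then it is solvable on $K_4$.
\end{proposition}

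\begin{proof}
Let $V(K_4)=\{0,1,2,3\}$. The element $\lambda=(2,3)+(3,1)-(2,1)$ is a
circulation with coefficient sum $1$. For distinct $a,a',b,b'$, call
$$[a,a';b,b']=(a,b)-(a,b')-(a',b)+(a',b')$$
a {\em square}. Then
\begin{equation}\label{squares}
\lambda-\lambda^T=[1,0;2,3]+[2,0;3,1]+[3,0;1,2].
\end{equation}
Order $V(G)$ linearly. Define $\Psi:\Z^{A(G)}\to\Z^{A(K_4)}$ by
$\Psi(u,v)=\lambda$ if $u<v$, and $\Psi(u,v)=\lambda^T$ otherwise.

Let $U$ be a set of at most $s$ vertices of $G$. Then $G[U]$ has a bipartition
$U_1,U_2$. We claim that on the arcs of $G[U]$, the map $\Psi$ is an integer
combination of maps $g_*$, where $g:G[U]\to K_4$ is a homomorphism. All these
maps commute with reversal, so we need only consider arcs from $U_1$ to $U_2$.
Three homomorphisms that are constant on each side combine to give the value
$\lambda$ on all such arcs.

Now fix one such arc $(u,v)$ and a square $[a,a';b,b']$. Consider the four
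homomorphisms which send $u$ to $a$ or $a'$, $v$ to $b$ or $b'$, the rest of
$U_1$ to $a$ and the rest of $U_2$ to $b$. Their sum, with the signs of the
square, takes the value $[a,a';b,b']$ on $(u,v)$ and $0$ on every other arc
from $U_1$ to $U_2$. By (\ref{squares}), we can therefore change $\lambda$ to
$\lambda^T$ one arc at a time. This proves the claim.

Apply the claim to the image $U$ of a homomorphism $f:D\to G$. It shows that
$\Psi(f_*\phi)$ is an integer combination of elements $(g\circ f)_*\phi$. Thus
$\Psi(R(G))\subseteq R(K_4)$. If $X$ is a solution on $G$, then $\Psi(X)$ is a
circulation with the same coefficient sum as $X$, and
$\Psi(X)-\Psi(X)^T=\Psi(X-X^T)\in R(K_4)$.
\end{proof}

\begin{corollary}
There is no finite set $\mathcal D$ for which solvability of the
$\mathcal D$-signature system on $H$ always implies $\chi(H)\geq5$, while
unsolvability always implies $\coind(\B(H))+2\leq4$.
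\end{corollary}

\begin{proof}
There are generalised Mycielski graphs $G$ with $\coind(\B(G))+2=5$ and
arbitrarily large odd girth, since they can be mapped to arbitrarily fine
Borsuk graphs \cite[Lemma 2]{stw}. The system would be solvable on all of them,
and hence on $K_4$.
\end{proof}

Theorem~\ref{main} determines the order of the best polynomial-time $K$ when
$k$ is a power of $n$, and exact tests are polynomial when $k$ is bounded. We
have not settled the range in which $k$ grows slowly with $n$. There, part (c)
excludes exact tests but leaves the following possibility open.

\begin{problem}
Is there a test in which $K$ depends only on $k$, and whose running time is
bounded by a polynomial in $n$ of degree independent of $k$?
\end{problem}

\end{document}
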